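\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{Vanishing of Schubert coefficients without random bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a deterministic algorithm, the same in all Lie types, for the vanishing problem of branching Schubert calculus. Its running time is polynomial in the input length and in the dimensions of the relevant Pl\"ucker spaces. It decides the vanishing of Schubert coefficients in rank~$n$, type~$D$ included, in time $2^{O(n)}$. It runs in polynomial time on products of projective spaces, quadrics and flag varieties of logarithmic rank, where the counting problem is $\#\mathsf P$-hard. It also finds a rational point at which Purbhoo's matrix has its generic rank. We do not obtain polynomial time for complete flag varieties.
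\end{abstract}

\maketitle

\section{Introduction}

\subsection{Vanishing of Schubert coefficients}
Let $c(u_1,\dots,u_k)$ be the intersection number of Schubert classes $\sigma_{u_1},\dots,\sigma_{u_k}$ on a complete flag variety of classical type and rank~$n$. Pak and Robichaux \cite{PR} proved that the problem $\{c(u_1,\dots,u_k)=^?0\}$ is in $\mathsf{coRP}$. Their algorithm evaluates a determinant of Purbhoo \cite{Pur} at a random point, and they ask whether the problem is in~$\mathsf P$. We show that a deterministic local search can replace the random point.

The method applies to a more general problem. Let $H$ and $G$ be simply connected semisimple groups, split over~$\Q$. Fix Borel and parabolic subgroups $B_H\subseteq Q\subseteq H$ and $B\subseteq P\subseteq G$. Let $\iota:H\to G$ be a homomorphism over $\Q$ with $\iota(B_H)\subseteq B$ and $\iota(Q)\subseteq P$. It induces a map
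\[
\varphi:\ X:=H/Q\ \longrightarrow\ G/P .
\]
Let $u$ be an element of the Weyl group $W$ of $G$ which is minimal in its coset $uW_P$. The cell $B_-\dot uP/P$ has codimension $\ell(u)$, and $\sigma_u$ denotes the class of its closure. The \emph{branching vanishing problem} is
\[
\big\{\varphi^*(\sigma_u)=^?0\big\}.
\]
The input consists of the two marked Dynkin diagrams, the images of the Chevalley generators under $d\iota$, and a reduced word for~$u$. Let $L$ be its bit length.

Let $\Lambda(P)$ be the set of fundamental weights which are characters of~$P$. The irreducible modules $V_\varpi$, $\varpi\in\Lambda(P)$, are the Pl\"ucker spaces of $G/P$. Define $\Lambda(Q)$ in the same way, and let $\delta\ge2$ be the least integer such that
\[
\dim V_\varpi\le\delta\qquad\text{for all }\ \varpi\in\Lambda(P)\cup\Lambda(Q).
\]
Note that $\delta$ is a maximum over the simple factors, and does not grow with their number.

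Write $N$ for the unipotent radical of $B$, and put
\[
B^u:=\dot u^{-1}B_-\dot u,\qquad S:=B^uP/P .
\]
Thus $S$ is a translate of the Schubert cell through the base point. Let $o\in X$ be the base point. For $\rho\in N$, \emph{Purbhoo's map} is the linear map
\begin{equation}\label{eq:pur}
T_oX\ \longrightarrow\ T_{\varphi(o)}(G/P)\,\big/\,T_{\varphi(o)}(\rho S).
\end{equation}

\begin{thm}[Main theorem]\label{t:main}
There is a deterministic algorithm which, in $(L\delta)^{O(1)}$ bit operations, finds $\rho\in N(\Q)$ at which the rank of \eqref{eq:pur} is maximal over $N(\C)$, and decides whether $\varphi^*(\sigma_u)=0$.
\end{thm}

Products of Schubert classes correspond to the diagonal map $H\to G=H^k$ and to Borel subgroups. The transpose of \eqref{eq:pur} is then the matrix used in~\cite{PR}. In classical rank $n$ we have $\delta\le 2^{2n+1}$, and we may assume $k\le n^2$.

\begin{cor}\label{c:flags}
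In each of the types $A,B,C,D$, the problem $\{c(u_1,\dots,u_k)=^?0\}$ in rank $n$ can be decided in deterministic time $2^{O(n)}$. If the coefficient is positive, the algorithm outputs rational flags whose Schubert varieties meet transversally at a given point.
\end{cor}

This falls short of the polynomial bound asked for in \cite{PR}. The exponential enters through a single lemma, see~\S\ref{ss:barrier}.

\subsection{Geometric background and polynomial cases}
The classes $\varphi^*(\sigma_u)$ govern the inequalities of Berenstein and Sjamaar \cite{BS} for moment polytopes. Purbhoo \cite{Pur} studied their vanishing under the name of branching Schubert calculus. In this setting $\delta$ is often polynomial in~$L$.

\begin{cor}\label{c:poly}
Fix a constant $C$. The branching vanishing problem is in $\mathsf P$ on inputs where every simple factor of $H/Q$ and of $G/P$ is either a flag variety of rank at most $C\log L$, of any Lie type, or a classical variety of flags of (isotropic) subspaces of dimension at most~$C$.
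\end{cor}

For example, take vector spaces $W_1,\dots,W_q$ of arbitrary dimensions, some carrying an orthogonal or symplectic form. We look for subspaces $E_i\subseteq W_i$ of prescribed bounded dimensions, isotropic where there is a form. For each triple $(i,j,l)$ in a given list, the space $E_i\otimes E_j\otimes E_l$ must satisfy a given Schubert condition with respect to a general flag in $W_i\otimes W_j\otimes W_l$. Corollary~\ref{c:poly} decides whether a solution exists. Counting solutions is $\#\mathsf P$-hard already for lines in $\C^2$ and hyperplane conditions, since this includes counting perfect matchings in cubic bipartite graphs~\cite{DL}.

\subsection{Complexity background and the method}
Localization formulas such as \cite{Bil} compute Schubert coefficients in time polynomial in $|W|$, that is, in time $2^{O(n\log n)}$. In type~$A$, Samuel \cite{Sam} obtains $2^{O(n)}$ when the degree of the product is $O(n)$. Corollary~\ref{c:flags} concerns only vanishing, but has no restriction on the degree or the type. Hodges and Yin \cite{HY} recently placed the type~$A$ coefficients in $\#\mathsf P$, using noncommutative matrix substitutions in their verifier. Our argument is commutative and does not distinguish between types.

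The proof goes as follows. The matrix \eqref{eq:pur} controls the rank of the Jacobian of an explicit map~$f$. From the current point we follow a formal arc which tries to stay in a fiber of~$f$. We record the orders of vanishing of the Pl\"ucker coordinates of the moving flag, relative to its starting position, and we decrease these orders by local moves. When no move helps, a Wronskian argument shows that every order is either less than $\delta$ or very large. Thanks to this gap, the approximate fiber can be corrected to an exact one by an explicit rational map. The image of this map shows that the general fiber of $f$ is as large as the kernel at the current point. So the local optimum is global.

Several ingredients have precedents. Local search for maximal rank appears in \cite{Gee,BJP}, and rounding one coordinate at a time in \cite{GIR}. Wronskians are used for identity testing in \cite{KPT,Bha}. The correction step follows the refinement of the Bruhat decomposition due to Deodhar \cite{Deo} and Curtis \cite{Cur}. Schofield \cite{Sch} and Belkale \cite{Bel} study a degenerate problem through a general vector in the kernel. We use a second point of the fiber in its place.

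\section{Preliminaries}

\subsection{Notation}\label{ss:not}
We write $[n]=\{1,\dots,n\}$. Varieties and morphisms are defined over $\Q$, and general points are complex. The conventions below are stated for $(G,P)$ and apply equally to $(H,Q)$.

Let $T\subset B$ be the split maximal torus, and let $x_\beta(c)=\exp(ce_\beta)$ be the root subgroups. Let $d_G$ be the number of positive roots. For each $\varpi\in\Lambda(P)$, fix a rational basis of weight vectors of $V_\varpi$, with highest weight vector~$v_\varpi$. The \emph{coordinates} of $g\in G$ are the entries of the vectors $gv_\varpi$ in these bases.

Let $B'\supset T$ be a Borel subgroup, and order the weights by the roots of~$B'$. If $g\in B'\dot wP$, then every weight occurring in $gv_\varpi$ is at least $w\varpi$. The weight $w\varpi$ has multiplicity one, and the corresponding coordinate $p_{w\varpi}(g)$ is nonzero. We call the coordinates $p_{w\varpi}$, $\varpi\in\Lambda(P)$, the \emph{pivots} of this cell.

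\subsection{Purbhoo's criterion}
Let $m(\rho)$ be the dimension of the kernel of \eqref{eq:pur}, and let $m^*$ be its minimum over $N(\C)$. Let $N_H^-$ be the unipotent radical of the opposite Borel subgroup $B_H^-$. Define
\[
\cA:=N_H^-\times N\times B^u,\qquad f(h,\rho,b):=\Ad\big(\iota(h)\,\rho\,b\big).
\]
Part (iii) of the next lemma is the criterion of \cite{Pur}. We include the proof since we also need (i) and~(ii).

\begin{lemma}\label{l:pur}
{\rm(i)} At $a=(h,\rho,b)$, we have $\rk df(a)=\dim X+\dim G-\ell(u)-m(\rho)$. The differential at $a$ of $(h',\rho',b')\mapsto h^{-1}h'Q$ has rank $m(\rho)$ on $\ker df(a)$.

{\rm(ii)} For general $\rho\in N$, we have $\dim\varphi^{-1}(\rho S)=m^*$.

{\rm(iii)} We have $\varphi^*(\sigma_u)\ne0$ if and only if $m^*=\dim X-\ell(u)$.
\end{lemma}

\begin{proof}
Let $\cY\subseteq X\times G$ be the preimage of $S$ under the smooth map $(E,\gamma)\mapsto\gamma^{-1}\varphi(E)$. It is an $H$-homogeneous bundle over $X$ with fiber $PB^u$. Hence it is smooth and irreducible, of dimension $\dim X+\dim G-\ell(u)$. Since $u$ is minimal in its coset, $NB^u$ is open in $PB^u$. Therefore
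\[
\cA\to\cY,\qquad (h,\rho,b)\mapsto\big(hQ,\ \iota(h)\rho b\big)
\]
is a submersion with dense image. The fiber of the projection $\cY\to G$ over $\iota(h)\rho b$ is the scheme $h\cdot\varphi^{-1}(\rho S)$. Its tangent space at $hQ$ is the translate of the kernel of~\eqref{eq:pur}. As $\Ad$ has injective differential, this proves~(i).

By generic smoothness, the general nonempty fiber of $\cY\to G$ has dimension~$m^*$. This gives (ii), and shows that $\cY\to G$ is dominant exactly when $m^*=\dim X-\ell(u)$. By Kleiman's theorem \cite{Kle}, for general $\gamma$ the class $\varphi^*(\sigma_u)$ is represented by the closure of $\varphi^{-1}(\gamma S)$. A nonempty effective cycle on a projective variety has nonzero class. This proves~(iii).
\end{proof}

\subsection{A Wronskian bound}
We use the following form of a classical fact.

\begin{lemma}\label{l:wr}
Let $F(t,t')=\sum_{i=1}^{\delta}\alpha_i(t)\beta_i(t')$, where $\alpha_i$ and $\beta_i$ are power series over~$\Q$. If the lowest homogeneous part of $F$ is $c\,(t'-t)^e$ with $c\neq0$, then $e<\delta$.
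\end{lemma}

\begin{proof}
The matrix $\big([t^it'^j]F\big)_{0\le i,j\le e}$ has rank at most~$\delta$. Its entries are zero for $i+j<e$ and nonzero for $i+j=e$. So its rank is $e+1$.
\end{proof}

\subsection{Adjacent Bruhat cells}
Let $B',B''\supset T$ be adjacent Borel subgroups, and let $\beta$ be the unique root of $B'$ which is not a root of~$B''$. Fix $w\in W$, and put $k_\varpi:=-\langle w\varpi,\beta^\vee\rangle$ for $\varpi\in\Lambda(P)$.

\begin{lemma}\label{l:step}
If $k_\varpi\le0$ for all $\varpi$, then $B'\dot wP\subseteq B''\dot wP$. Otherwise $0\le k_\varpi<\delta$ for all~$\varpi$, and there is a function $c$ on $B'\dot wP$ of the form
\[
c=\lambda\,p/p',\qquad \lambda\in\Q^\times,\quad p\text{ a coordinate},\quad p'\text{ a pivot},
\]
with the following properties for all $g\in B'\dot wP$.

{\rm(a)} The element $x_\beta(-c(g))\,g$ lies in $B''\dot wP$ and has the same pivots as~$g$.

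{\rm(b)} If $c(g)\ne0$, then $g\in B''\dot s_\beta\dot wP$. Its pivots in this cell are fixed nonzero rational multiples of $c(g)^{k_\varpi}\,p_{w\varpi}(g)$.
\end{lemma}

\begin{proof}
Let $U$ be the unipotent radical of $B'\cap B''$. It is normalized by $x_\beta$, and every $g\in B'\dot wP$ lies in $Ux_\beta(c)\dot wP$ for some scalar~$c$. If all $k_\varpi\le0$, then $e_\beta$ kills all the vectors $\dot wv_\varpi$. So $x_\beta(c)$ fixes the point $\dot wP$, which gives the first claim.

Otherwise $w^{-1}\beta$ is negative, so all $k_\varpi\ge0$. The $\beta$-string through $w\varpi$ has $k_\varpi+1$ weights, so $k_\varpi<\delta$. Since $\beta$ is simple for $B'$, no nonempty sum of roots of $U$ is a multiple of~$\beta$. Hence the component of $gv_\varpi$ of weight $w\varpi+j\beta$ is obtained from its component of weight $w\varpi$ by applying $c^je_\beta^j/j!$. Taking $j=1$ and $k_\varpi>0$ gives the formula for~$c$. Taking $j=k_\varpi$ gives the pivots in~(b).

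Part (a) holds because $x_\beta(-c)g\in U\dot wP$, and $x_\beta$ does not change the lowest weight component. For (b), if $c\ne0$ then $x_\beta(c)\in x_{-\beta}(\C)\,T\dot s_\beta\,x_{-\beta}(\C)$. The group $x_{-\beta}(\C)$ lies in $B''$ and fixes $\dot wP$.
\end{proof}

These are statements about morphisms of reduced varieties. They therefore hold for points with values in any $\Q$-algebra, with ``nonzero'' read as ``invertible''.

\section{General setup}

Throughout, put
\[
M:=\delta^2+2\delta\,(d_H+d_G).
\]

\subsection{Arcs and the potential}\label{ss:arcs}
Write the unipotent groups as products of root subgroups, and $T$ as the product of the simple coroots. This identifies $\cA$ with the open subset $\{\tau\neq0\}$ of an affine space $\mathbb A^\kappa$, where $\tau$ is the product of the torus variables. The entries of $f$ are Laurent polynomials.

A \emph{frame} of size $r$ consists of a set $I$ of $r$ entries of $f$ and a set $J$ of $r$ variables. Let $\pi$ be the corresponding minor of~$df$. A \emph{state} is a pair $(a,\xi)$, where $a\in\cA$, $\pi(a)\ne0$, and $\xi=(\xi_j)_{j\notin J}$ is a vector. By the implicit function theorem, a state determines a unique formal arc $a(s)$ such that
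\begin{equation}\label{eq:arc}
a(0)=a,\qquad a_j(s)=a_j+s\,\xi_j\ \ (j\notin J),\qquad f_i(a(s))=f_i(a)\ \ (i\in I).
\end{equation}
By uniqueness, the arc of the state $(a(t),\xi)$ is $s\mapsto a(t+s)$.

For two points $a=(h,\rho,b)$ and $\tilde a=(\tilde h,\tilde\rho,\tilde b)$ of $\cA$, consider the elements
\[
h^{-1}\tilde h\in H\qquad\text{and}\qquad\rho^{-1}\iota(h^{-1}\tilde h)\in G .
\]
Let $\cP$ be the list of all their coordinates, in the sense of \S\ref{ss:not}, viewed as functions $p(a,\tilde a)$. Each $p\in\cP$ pairs a covector depending only on $a$ with a vector depending only on~$\tilde a$, in a space of dimension at most~$\delta$. Expand
\[
p\big(a,a(s)\big)=\sum_{j\ge0}c_{p,j}(a,\xi)\,s^j .
\]
The $c_{p,j}$ are regular functions on the space of states. Define
\[
e_p:=\min\Big(\{M\}\cup\{j: c_{p,j}(a,\xi)\ne0\}\Big),\qquad
\Pi(a,\xi):=\sum_{p\in\cP}e_p\,.
\]
We call $\Pi$ the \emph{potential}.

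\subsection{Stationary states}
The \emph{test curves} of a state $(a,\xi)$ are the lines through it parallel to the coordinate axes, together with the curve $t\mapsto(a_{<M}(t),\xi)$. Here $a_{<M}(t)$ is the truncation of $a(t)$ modulo~$t^M$.

A rational state is \emph{stationary} if the following functions vanish identically on each of its test curves:
\begin{itemize}
\item all minors of $df$ of size $r+1$;
\item all $c_{p,j}$ with $j<e_p$, where $e_p$ is computed at the given state.
\end{itemize}
In particular, $\rk df(a)=r$ at a stationary state.

\begin{lemma}\label{l:stat}
At a stationary state:

{\rm(i)} we have $f(a(s))\equiv f(a)\pmod{s^M}$;

{\rm(ii)} for every $p\in\cP$, either $e_p<\delta$ or $e_p=M$;

{\rm(iii)} if $e_p=M$ and $j<M$, then $c_{p,j}$ and its first partial derivatives vanish at the state.
\end{lemma}

\begin{proof}
The minors of size $r+1$ vanish modulo $s^M$ along $a(s)$, since they vanish along its truncation. For $i\notin I$, equation \eqref{eq:arc} and Cramer's rule give
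\[
\frac{d}{ds}f_i(a(s))=\sum_{j\notin J}\pm\,\xi_j\,\frac{\det (df)_{I\cup\{i\},\,J\cup\{j\}}}{\pi}\big(a(s)\big).
\]
This proves (i).

For (ii), suppose $e:=e_p<M$. We have
\[
p\big(a(t),a(t')\big)=\sum_{j\ge0}c_{p,j}\big(a(t),\xi\big)\,(t'-t)^j .
\]
The terms with $j<e$ are divisible by $t^M$. So the lowest homogeneous part of this series is $c_{p,e}(a,\xi)(t'-t)^e$, and Lemma~\ref{l:wr} gives $e<\delta$.

Part (iii) follows from vanishing along the coordinate lines.
\end{proof}

\subsection{Main construction}
We now correct an approximate Bruhat position to an exact one. To keep track of first derivatives, we work over the rings
\[
A:=\Q[[s]][\ve_1,\dots,\ve_q]/(\ve_1,\dots,\ve_q)^2,\qquad R:=A[1/s].
\]
The \emph{order} of an element of $R$ is its $s$-adic order after setting $\ve=0$. Call $p\in A$ \emph{large} if its order is less than~$\delta$. Write a large $p$ as $p_0+p_1$, with $p_0\in\Q[[s]]$ and $p_1\in(\ve)$. Then
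\begin{equation}\label{eq:inv}
p^{-1}=(p_0-p_1)/p_0^2\ \in\ s^{-2\delta}A .
\end{equation}
Call $g\in G(A)$ \emph{$l$-separated} if each of its coordinates is large or lies in~$s^lA$. If $g$ is $l$-separated and $g'\equiv g\pmod{s^{l'}}$ with $\delta\le l'\le l$, then $g'$ is $l'$-separated.

\begin{prop}\label{p:walk}
Let $B',B''\supset T$ be any two Borel subgroups, and let $l':=l-2\delta d_G\ge\delta^2$. Let $g\in G(A)$ be $l$-separated. Suppose that $g$ is an $R$-point of $B'\dot wP$ with large pivots. Then there are $w'\in W$, an open set $O\subseteq B'\dot wP$, and a morphism $\nu$ from $O$ to the unipotent radical of $B'$, such that:

{\rm(i)} $\nu(x)\,x\in B''\dot w'P$ for all $x\in O$;

{\rm(ii)} $g\in O(R)$, and $\nu(g)$ is an element of $G(A)$ congruent to $1$ modulo $s^{l'}$;

{\rm(iii)} the pivots of $\nu(g)\,g$ in $B''\dot w'P$ are large.

\noindent The same holds for $(H,Q)$, with $d_H$ in place of $d_G$.
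\end{prop}

\begin{proof}
Choose a minimal gallery $B'=B_0,B_1,\dots,B_d=B''$ of Borel subgroups containing~$T$, so $d\le d_G$. Let $\beta_j$ be the root of $B_{j-1}$ which is not a root of~$B_j$. By minimality, every $\beta_j$ is a root of~$B'$.

We construct $(w_j,O_j,\nu_j)$ satisfying (i)--(iii) for $B_j$ and for the precision $l_j:=l-2\delta j$. Start with $w_0=w$, the whole cell, and $\nu_0=1$. At step $j$, the element $\bar g:=\nu_{j-1}(g)\,g$ is $l_{j-1}$-separated. Apply Lemma~\ref{l:step} to $B_{j-1}$, $B_j$ and $w_{j-1}$. In its first case, change nothing. Otherwise we have the function $c=\lambda p/p'$, and $p'(\bar g)$ is large. There are two possibilities.

Suppose $p(\bar g)\in s^{l_{j-1}}A$. Then $c(\bar g)\in s^{l_j}A$ by~\eqref{eq:inv}. Keep $w_{j-1}$ and $O_{j-1}$, and put
\[
\nu_j(x):=x_{\beta_j}\big(-c(\nu_{j-1}(x)\,x)\big)\,\nu_{j-1}(x).
\]
Properties (i)--(iii) follow from Lemma~\ref{l:step}(a).

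Suppose $p(\bar g)$ is large. Then $c(\bar g)$ is invertible in $R$ and has order at most $\delta-1$. Keep $\nu_{j-1}$, and put
\[
w_j:=s_{\beta_j}w_{j-1},\qquad O_j:=\{x\in O_{j-1}: c(\nu_{j-1}(x)\,x)\ne0\}.
\]
Lemma~\ref{l:step}(b) gives (i), and (ii) is clear. The new pivots of $\bar g$ have order at most
\[
(\delta-1)^2+(\delta-1)<\delta^2\le l_{j-1}.
\]
So they do not lie in $s^{l_{j-1}}A$. Since $\bar g$ is $l_{j-1}$-separated, they are large.
\end{proof}

The point $g$ serves only to choose between the two possibilities at each step. The resulting morphism $\nu$ is defined over $\Q$, and (i) holds exactly on all of~$O$.

\section{Proof of the main theorem}

\subsection{Stationary states have generic rank}

\begin{thm}\label{t:global}
If $(a,\xi)$ is stationary and $a=(h,\rho,b)$, then $m(\rho)=m^*$.
\end{thm}

\begin{proof}
Add a separate variable $\ve_i$ to each entry of $(a,\xi)$. Denote the components of the perturbed point by $(h_\ve,\rho_\ve,b_\ve)$, and the first component of its arc \eqref{eq:arc} by $h_\ve(s)$. Put
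\[
g:=h_\ve^{-1}h_\ve(s)\in N_H^-(A),\qquad z:=\rho_\ve^{-1}\iota(g)\in G(A).
\]
By Lemma~\ref{l:stat}(ii) and (iii), both $g$ and $z$ are $M$-separated.

\smallskip
\emph{Step 1: correcting the moving flag.}
The element $g$ lies in $B_H^-Q$, with all pivots equal to~$1$. Apply Proposition~\ref{p:walk} in $H$, from $B_H^-$ to $B_H$. We obtain an open set $O_H$, a morphism $\nu_H:O_H\to N_H^-$, and a cell $B_H\dot wQ$ containing $g':=\nu_H(g)g$ with large pivots. Moreover $g'\equiv g$ modulo $s^{l}$, where $l:=M-2\delta d_H$. Hence
\[
z':=\rho_\ve^{-1}\iota(g')
\]
is $l$-separated.

Let $B\dot w'P$ be the cell containing $\iota(\dot w)$. The map $(\bar\rho,x)\mapsto\bar\rho^{-1}\iota(x)$ sends $N\times B_H\dot wQ$ into this cell, so $z'$ is an $R$-point of it. We claim that the pivots of $z'$ are large.

Take $\varpi\in\Lambda(P)$. The group $Q$ acts on $v_\varpi$ by a dominant character $\sum_{\eta\in\Lambda(Q)}n_\eta\,\eta$. The simple root strings of $H$ through $v_\varpi$ show that $\sum n_\eta\le\delta-1$. Write $x\in B_H\dot wQ$ as $x_1\dot wx_2$, with $x_1\in B_H$ unipotent and $x_2\in Q$. Since $\bar\rho^{-1}\iota(x_1)\in N$ preserves lowest weight components, we get an identity
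\[
p_{w'\varpi}\big(\bar\rho^{-1}\iota(x)\big)=\lambda\prod_{\eta}p_{w\eta}(x)^{n_\eta},\qquad\lambda\in\Q^\times .
\]
So the pivots of $z'$ have order at most $(\delta-1)^2<l$. By separation they are large.

\smallskip
\emph{Step 2: correcting the Schubert condition.}
Apply Proposition~\ref{p:walk} to $z'$, from $B$ to~$B^u$. We obtain an open set $O_G$, a morphism $\nu_G:O_G\to N$, and a cell $B^u\dot w''P$ containing $z'':=\nu_G(z')z'$ with large pivots. We have $\nu_G(z')\equiv1$ and $z''\equiv z$ modulo~$s^{\delta^2}$.

We claim that this cell is $B^uP$. For this we set $\ve=0$ and write $a(s)=(h(s),\rho(s),b(s))$. The kernel of $\Ad$ is finite and reduced, and $a(0)=a$. So Lemma~\ref{l:stat}(i) gives
\[
\iota(h(s))\,\rho(s)\,b(s)\equiv\iota(h)\,\rho\,b\pmod{s^M}.
\]
Since $N$ fixes $v_\varpi$, it follows that $zv_\varpi\equiv b\,b(s)^{-1}v_\varpi$ modulo~$s^M$. Order the weights by the roots of~$B^u$. Every weight occurring in $b\,b(s)^{-1}v_\varpi$ is at least~$\varpi$. The pivot $p_{w''\varpi}(z'')$ is large, so $w''\varpi\ge\varpi$. On the other hand $z''v_\varpi\equiv v_\varpi\pmod s$, so the weight $\varpi$ occurs in $z''v_\varpi$, and $\varpi\ge w''\varpi$. Thus $w''$ fixes every $\varpi\in\Lambda(P)$. This means $\dot w''\in P$, as claimed.

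\smallskip
\emph{Step 3: counting dimensions.}
Let $\mathcal O\subseteq N\times N_H^-$ be the open set of pairs $(\bar\rho,x)$ such that $x\in O_H$ and $y:=\bar\rho^{-1}\iota(\nu_H(x)x)\in O_G$. It contains the $R$-point $(\rho_\ve,g)$, so it is nonempty and irreducible. Define
\[
\Theta:\mathcal O\to N\times X,\qquad
\Theta(\bar\rho,x):=\big(\bar\rho\,\nu_G(y)^{-1},\ \nu_H(x)\,xQ\big).
\]
By Step 2, $\nu_G(y)\,y\in B^uP$ on all of~$\mathcal O$. Therefore
\begin{equation}\label{eq:image}
\Theta(\mathcal O)\ \subseteq\ \{(\rho',E):\ \varphi(E)\in\rho'S\}.
\end{equation}

We bound the rank of $d\Theta$ from below. Use the root variables on $N$, and affine coordinates centered at $o$ on the open cell $N_H^-Q/Q$. By Steps 1 and~2,
\[
\Theta(\rho_\ve,g)\equiv(\rho_\ve,\,gQ)\pmod{s^2}.
\]
The coordinates of $gQ$ have the form $s\psi+O(s^2)$, where $\psi$ is a function of the perturbed state which is linear in~$\xi$. Since $\rk df(a)=r$, the initial velocity of the arc runs through $\ker df(a)$ as $\xi$ varies. By Lemma~\ref{l:pur}(i), the matrix $\Psi:=\partial\psi/\partial\xi$ has rank $m(\rho)$ at our state.

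Differentiate $\Theta(\rho_\ve,g)$ with respect to the variables $\ve_i$ attached to $\rho$ and to~$\xi$. We get a matrix over $\Q[[s]]$ of the form
\[
\begin{pmatrix}\mathrm{Id}+O(s^2)&O(s^2)\\ O(s)&s\Psi+O(s^2)\end{pmatrix}.
\]
Divide the lower rows by $s$ and set $s=0$. We see that the matrix has rank at least $\dim N+m(\rho)$, and that its upper rows are independent. The matrix factors through the differential of $\Theta$ at a $\Q((s))$-point of~$\mathcal O$. Hence $\Theta(\mathcal O)$ has dimension at least $\dim N+m(\rho)$ and projects dominantly to~$N$.

By \eqref{eq:image}, we conclude that $\dim\varphi^{-1}(\rho'S)\ge m(\rho)$ for general $\rho'\in N$. Lemma~\ref{l:pur}(ii) gives $m^*\ge m(\rho)$. The reverse inequality holds by definition.
\end{proof}

\subsection{Algorithm outline}
The algorithm uses an integer $D=(L\delta)^{O(1)}$, specified in~\S\ref{ss:analysis}. It starts at $a=(1,\dots,1)$.

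\begin{enumerate}
\item Choose a frame of size $r=\rk df(a)$ with $\pi(a)\ne0$. Put $\xi=(1,\dots,1)$.
\item Evaluate each test curve at all $t\in[MD+1]$, and discard the points where $\tau$ or $\pi$ vanishes. If no remaining point has $\rk df>r$ or a smaller potential, go to~(4).
\item Move to such a point. Replace its entries one at a time by integers in $[D+1]$, keeping $\tau$ and $\pi$ nonzero, never decreasing $\rk df$, and never increasing~$\Pi$. If now $\rk df>r$, go to~(1). Otherwise go to~(2).
\item Output $\rho$. Answer that $\varphi^*(\sigma_u)\ne0$ if and only if $m(\rho)=\dim X-\ell(u)$.
\end{enumerate}

\subsection{Algorithm analysis and proof of Theorem~\ref{t:main}}\label{ss:analysis}
Below, ``polynomial'' means $(L\delta)^{O(1)}$.

\emph{Degrees and bit lengths.} The fundamental modules of the classical groups are exterior powers, their primitive parts, or spin modules, and there are finitely many exceptional ones. So weight bases and matrices of the root vectors in the required modules can be computed in polynomial time. The map $f$ and the functions in $\cP$ are given by products of polynomially many matrices of polynomial size. Their degrees and the bit lengths of their coefficients are polynomial, and so is~$|\cP|$.

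The arc \eqref{eq:arc} is an integral curve of a vector field whose entries, by Cramer's rule, are linear combinations of minors of $df$ divided by~$\pi$. Each application of this vector field increases degrees, coefficient bit lengths, and the powers of $\tau$ and $\pi$ in the denominator by an additive polynomial amount. Therefore the first $M$ Taylor coefficients of the arc, the functions $c_{p,j}$ with $j<M$, and the minors of $df$ have numerators of polynomial degree and coefficient bit length. At a rational state of polynomial bit length they can be evaluated in polynomial time, by solving \eqref{eq:arc} one power of $s$ at a time.

Let $D_0$ be such a polynomial bound for the degrees of these numerators and of~$\tau$. Put $D:=(|\cP|+3)D_0$.

\emph{Rounding is possible.} In step (3), take the product of $\tau$ with the numerators of $\pi$, of a largest nonzero minor of $df$, and of all $c_{p,e_p}$ with $e_p<M$. It is nonzero at the current point. As a polynomial in the entry being replaced, it has degree at most~$D$. So it is nonzero at some value in $[D+1]$, and this value meets all the requirements.

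\emph{The final state is stationary.} Suppose it is not. Then some minor of size $r+1$, or some $c_{p,j}$ with $j<e_p$, is not identically zero on a test curve. Multiply its numerator by $\tau$ and by the numerators of $\pi$ and of all $c_{p',e_{p'}}$ with $e_{p'}<M$. The added factors are nonzero at $t=0$. So the product restricts to a nonzero polynomial in $t$ of degree at most~$MD$, which is nonzero at some $t\in[MD+1]$. At this point the rank is larger or the potential is smaller. This contradicts the stopping rule in step~(2).

\emph{Running time and correctness.} The rank increases at most $\kappa$ times. Between two increases, the potential is an integer in $[0,M|\cP|]$ which drops in every round. After each round all entries lie in $[D+1]$, so bit lengths do not accumulate. The algorithm thus stops in polynomial time. By Theorem~\ref{t:global} its output satisfies $m(\rho)=m^*$, and by Lemma~\ref{l:pur}(iii) its answer is correct. \qed

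\smallskip
Corollaries \ref{c:flags} and \ref{c:poly} follow from the bounds on~$\delta$. A simple factor of rank $n$ contributes at most $2^{O(n)}$, and a classical factor parametrizing subspaces of dimension at most $C$ contributes $n^{O(C)}$. When the coefficient in Corollary~\ref{c:flags} is positive, the map \eqref{eq:pur} is bijective at the output~$\rho$. This is transversality at the base point.

\section{Final remarks}

\subsection{}\label{ss:barrier}
For complete flags, the precision $M$ is exponential only because Lemma~\ref{l:wr} is applied in a Pl\"ucker space. The functions in question are minors of small matrices, so one might hope for a polynomial bound on their orders along the diagonal.

For arbitrary arcs, such a bound would settle a major open problem. Take a symbolic determinant of size $n$ and substitute $x_j=\exp\big((n+1)^j(t'-t)\big)$. The result is a minor of a matrix $h(t)^{-1}h(t')$ of polynomial size, and it is nonzero whenever the determinant is. A polynomial bound on its order would let us truncate the exponentials, and would give polynomial size hitting sets for all symbolic determinants. An improvement of Corollary~\ref{c:flags} by this method should therefore use the fact that the arc comes from a Schubert problem.

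\subsection{}
The proof of Theorem~\ref{t:global} never assumes that the arc stays in a fiber of $f$ to all orders, and it uses no bound on intersection multiplicities. Such a bound would not suffice, as Schubert coefficients in rank $n$ can be as large as $2^{\Omega(n^2)}$. Only first derivatives in the parameter directions are needed, because the correction map is defined on a whole Zariski open set.

\end{document}
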